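\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\Op}{\mathrm{Op}}
\newcommand{\Opu}{\mathrm{Op}^{\mathrm{un}}}
\newcommand{\Ass}{\mathrm{Ass}}
\newcommand{\Com}{\mathrm{Com}}
\newcommand{\Mon}{\mathrm{Mon}}
\newcommand{\Mag}{\mathrm{Mag}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\lax}{\boxtimes}
\newcommand{\pass}{\triangleleft}

\begin{document}

\title{Lax Interchange as Derived Tensor Product:\\ Categorical Delooping for Every Reduced Operad}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Balteanu, Fiedorowicz, Schw\"anzl and Vogt showed that $k$ laxly interchanging monoidal structures are governed by an operad of posets whose nerve is equivalent to the little $k$--cubes operad. Forcey showed that enrichment removes one of these structures, as delooping removes a loop coordinate. We extend this picture from little cubes to all reduced $\infty$--operads. We single out a class of operads of preorders, called tame, which contains every reduced operad of sets. The main result is that imposing lax interchange between two tame operads gives a tame operad, so that all formal diagrams commute, and that its nerve is the derived Boardman--Vogt tensor product of the two nerves. No cofibrancy or freeness hypothesis is needed. We also prove that every reduced $\infty$--operad is the nerve of a tame operad of posets, and that the nerve is an equivalence of homotopy theories. It follows that every reduced $\infty$--operad has a categorical model for which enrichment corresponds to delooping.
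\end{abstract}

\section{Introduction}

Two algebraic structures interchange when the operations of one are homomorphisms for the other. Boardman and Vogt \cite{BV} encoded this in a tensor product of operads. Taken strictly it destroys homotopical information. Call an operad \emph{reduced} if it has exactly one constant and one unary operation. By the Eckmann--Hilton argument, the strict tensor product of any two reduced operads with binary operations is the commutative operad \cite[Section 3]{FV}. The usual remedy is to ask for interchange up to coherent homotopy. This gives Lurie's derived tensor product $\otimes$ of $\infty$--operads \cite{HA}, which is defined by a universal property and is hard to compute.

The central computation is the additivity theorem $E_k\otimes E_l\simeq E_{k+l}$, in the versions of Dunn \cite{Dunn}, Fiedorowicz and Vogt \cite{FV}, and Lurie \cite{HA}. For general operads, Schlank and Yanovski \cite{SY} bound the connectivity of a tensor product of reduced $\infty$--operads, and Barkan and Steinebrunner \cite{BS} express tensor products through colimits over the category of necklaces. Bremner and Dotsenko \cite{BD} describe strict tensor products of free operads, and Boavida de Brito and Weiss \cite{BW} study a related product of configuration categories. Moerdijk \cite{Mo} gives an account of the questions which the construction has raised.

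Category theory offers a second remedy, which is to replace the interchange equation by a noninvertible morphism. Balteanu, Fiedorowicz, Schw\"anzl and Vogt \cite{BFSV} did this for monoids and obtained the $k$--fold monoidal categories. They proved that the resulting operad $\mathcal M_k$ consists of posets and that its nerve is an $E_k$ operad. Forcey \cite{Fo} then showed that the categories enriched over a $k$--fold monoidal category form a $(k-1)$--fold monoidal $2$--category, and proposed enrichment as a categorical form of delooping. The identification of the nerve of $\mathcal M_k$ rests on the geometry of little cubes, so it does not indicate what lax interchange does to other structures.

The present paper shows that the two remedies agree for all reduced operads. We write $O\lax P$ for the operad generated by $O$, $P$ and lax interchange morphisms. One elementary condition on an operad of preorders, which we call tameness, holds for all reduced operads of sets and is inherited by $O\lax P$. For tame operads we prove that there is a natural equivalence of operads
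$$N(O\lax P)\;\simeq\; NO\otimes NP.$$
We also prove that tame operads, with their weak equivalences inverted, are exactly the reduced $\infty$--operads. So every reduced $\infty$--operad comes from a structure on ordinary categories in which all formal diagrams commute, and on these structures the derived tensor product is given by generators and relations. For operads of finite sets it is an explicit operad of finite posets. We make no claim about operads with nontrivial unary operations.

Section 2 reviews the facts about $\infty$--operads that we use, and Section 3 introduces tame operads. Section 4 proves the coherence theorem for $O\lax P$ and Section 5 identifies its nerve. Section 6 constructs tame models for all reduced $\infty$--operads. Section 7 returns to enrichment and delooping.

\section{Review of Operads and Their Tensor Product}

Our operads are symmetric, have one colour, and are indexed by finite sets. The symbol $\circ$ always denotes operadic composition, as in $x\circ(y_i)_{i\in I}$. An operad $O$ of sets, categories or simplicial sets is \emph{reduced} if $O(S)$ is terminal for $|S|\le1$. We write $E_0$ for the reduced operad with no further operations, and $\Ass$ and $\Com$ for the operads of monoids and commutative monoids.

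The nerve $NO$ of an operad of categories is a simplicial operad. For a simplicial object $O_\bullet$ in operads of categories, $NO_\bullet$ means the diagonal of the levelwise nerve. A map is a \emph{weak equivalence} if its nerve is a weak homotopy equivalence in each arity.

Let $\Op$ be the $\infty$--category obtained from simplicial operads by inverting the aritywise weak equivalences. Operads of sets form the full subcategory of objects with discrete spaces. In $\Op$ we have $\Ass\simeq E_1$ and $\Com\simeq E_\infty$. An object $R$ is \emph{unital} if $R(\emptyset)$ is contractible. It is a \emph{reduced $\infty$--operad} if $R(S)$ is contractible for $|S|\le 1$. We use the following known facts.

\begin{enumerate}
\item[(R1)] The operadic nerve $R\mapsto R^\otimes$ identifies $\Op$ with the $\infty$--category of $\infty$--operads with a chosen colour to which every colour is equivalent \cite{CM,CHH,HM}. Forgetting the choice preserves weakly contractible colimits, such as pushouts and geometric realizations. The functors $R\mapsto R(I)$ preserve sifted colimits and are corepresented by free operads of sets. We write $F(X)$ for the free operad on a set $X$ of generators, each with a given finite set of inputs.

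\item[(R2)] A \emph{bifunctor} $O^\otimes\times P^\otimes\to R^\otimes$ is a functor over the smash product of finite pointed sets which takes pairs of inert maps to inert maps. The tensor product $O\otimes P$ receives the universal bifunctor. It is associative and commutative, and it preserves weakly contractible colimits in $\Op$ in each variable. For symmetric monoidal $\mathcal C$ we have $\Alg_{O\otimes P}(\mathcal C)\simeq\Alg_O(\Alg_P(\mathcal C))$ \cite[2.2.5, 3.2.4]{HA}.

\item[(R3)] The functor $E_0\otimes-$ is left adjoint to the inclusion of the full subcategory $\Opu$ of unital operads \cite[2.3.1.9]{HA}. By (R2), $\Opu$ is therefore closed under weakly contractible colimits.

\item[(R4)] Suppose that a cocomplete $\infty$--category $\mathcal C$ has a set of objects which corepresent jointly conservative functors preserving sifted colimits. Let $\mathcal C_0$ be the full subcategory of their finite coproducts. A functor out of $\mathcal C$ preserves all colimits if it preserves sifted colimits and the finite coproducts of $\mathcal C_0$. If $\mathcal C_0$ is an ordinary category, then $\mathcal C$ is obtained from the strict simplicial algebras for the algebraic theory $\mathcal C_0^{op}$ by inverting weak equivalences \cite[5.5.8, 5.5.9]{HTT}.
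\end{enumerate}

Operations $o\in O(I)$ and $p\in P(J)$ span a square in $O^\otimes\times P^\otimes$. A bifunctor turns it into a path $h(o,p)$ in $R(I\times J)$ from $o\circ(p)_{i\in I}$ to $p\circ(o)_{j\in J}$. We call this the \emph{interchange path}.

We also use Quillen's Theorem A, Thomason's homotopy colimit theorem \cite{Th}, and the fact that monotone maps $f\le g$ have homotopic nerves.

\section{Tame Operads}

Let $O$ be a reduced operad of preorders, that is, of categories in which all diagrams commute. For $A\in O(S)$ and $U\subset S$, the \emph{restriction} $A|U\in O(U)$ is obtained by substituting the constant into the inputs outside $U$.

\begin{definition}
A \emph{stem} of $O$ on a nonempty finite set $S$ is a partition $\pi_x$ of $S$ together with an operation $x\in O(\pi_x)$. The \emph{trivial} stem $1$ has one block. The elements of $O(S)$ are the stems whose blocks are singletons. A stem restricts to a stem $x|U$ on any nonempty $U\subset S$. The \emph{product} of two stems is
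$$xy=x\circ(y|K)_{K\in\pi_x}.$$
Its partition is the common refinement $\pi_x\wedge\pi_y$. We write $x\le y$ if $\pi_x=\pi_y$ and the inequality holds in $O(\pi_x)$.
\end{definition}

For $O=\Ass$ the stems are ordered partitions and this is the Tits product \cite{AM}. The operad axioms give the following rules, which we use freely.

\begin{enumerate}
\item[(S1)] The product is associative and monotone with unit $1$, and $(xy)|U=(x|U)(y|U)$.
\item[(S2)] For $K\in\pi_x$ we have $(xy)|K=y|K$. If $y|K\le z|K$ for all $K\in \pi_x$, then $xy\le xz$.
\item[(S3)] If $\pi_x$ refines $\pi_y$, then $xy=x$. In particular $xx=x$ and $xyx=xy$.
\item[(S4)] If $xu\le yv$ and $\pi_x=\pi_y$, then $x\le y$. (Restrict to one point of each block.)
\end{enumerate}

\begin{definition}
A reduced operad of preorders is \emph{tame} if for all stems $x,y,u,v$ on the same set,
$$xu\le yv\quad\text{implies}\quad xy\le yx.$$
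\end{definition}

\begin{lemma}\label{tame}
A reduced operad of preorders is tame if and only if, for all $A,B\in O(S)$ and all stems $x$ on $S$,
\begin{equation}\label{T}
xA\le B\ \text{ implies }\ xB\le B,\qquad\qquad A\le xB\ \text{ implies }\ A\le xA.
\end{equation}
\end{lemma}

\begin{proof}
If $O$ is tame and $xA\le B$, then $xB\le Bx=B$. The other implication is dual. Conversely, assume (\ref{T}) and let $xu\le yv$. Replacing $S$ by the set of blocks of $xu$, we may assume that $A=xu$ and $B=yv$ lie in $O(S)$. Since $xA=A\le B$, we get $xB\le B=yB$, and hence $xB\le yxB$. This says $xyB\le yxB$, and (S4) gives $xy\le yx$.
\end{proof}

\begin{example}
Every reduced operad of sets is tame, since $xA=B$ implies $xB=xxA=B$.
\end{example}

\begin{example}
Suppose that $A\le B$ holds as soon as $A|U\le B|U$ for all $U$ with two elements. Then $O$ is tame, because for such $U$ either $x|U$ is trivial or $(xA)|U=x|U=(xB)|U$. This covers the operad $\Mon$ of monoidal categories with strict unit, the operad of permutative categories, and Berger's complete graph operads \cite{Be}.
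\end{example}

\section{Lax Tensor Products}

The next definition is the operadic counterpart of Gray's tensor product \cite{Gray}. For two copies of $\Ass$ it is the definition in \cite{BFSV}. Laxly interchanging actions of $\infty$--operads on $\infty$--categories have been studied by Torii \cite{To}.

\begin{definition}\label{laxdef}
Let $O$ and $P$ be reduced operads of categories. Their \emph{lax tensor product} $O\lax P$ is the operad of categories generated by $O$ and $P$, with the two constants identified, and by morphisms
$$\eta_{o,p}:o\circ(p)_{i\in I}\to p\circ(o)_{j\in J}\qquad(o\in O(I),\ p\in P(J))$$
in arity $I\times J$, subject to the following conditions.
\begin{enumerate}
\item[(a)] $\eta_{o,p}$ is natural in $o$ and $p$ and compatible with bijections of $I$ and $J$.
\item[(b)] $\eta_{o,p}$ is an identity if $|I|\le1$ or $|J|\le 1$.
\item[(c)] $\eta_{o\circ(o_i),p}$ is $o\circ(\eta_{o_i,p})_i$ followed by $\eta_{o,p}\circ(o_i)_{i,j}$.
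\item[(d)] $\eta_{o,p\circ(p_j)}$ is $\eta_{o,p}\circ(p_j)_{i,j}$ followed by $p\circ(\eta_{o,p_j})_j$.
\end{enumerate}
\end{definition}

An algebra over $O\lax P$ is a $P$--algebra in the $2$--category of $O$--algebras and strictly unital lax morphisms. Both bracketings of a triple product are generated by the three operads and three families $\eta$, subject to (a)--(d) and one hexagon. Thus $\Ass^{\lax k}=\mathcal M_k$, and the algebras over $\Mon^{\lax k}$ are the $k$--fold monoidal categories with associators of \cite{Fo}.

Substituting constants in (c) and (d) gives $\eta_{o,p}|(U\times V)=\eta_{o|U,p|V}$. In particular $O\lax P$ is reduced. For stems $o$ of $O$ and $p$ of $P$ on the same set, restriction to $\pi_o\wedge\pi_p\subset\pi_o\times\pi_p$ gives a morphism $\eta_{o,p}:op\to po$. By (c) and (d), the morphisms $\eta_{oo',p}$ and $\eta_{o,pp'}$ are the composites
\begin{equation}\label{mult}
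oo'p\xrightarrow{o\,\eta_{o',p}}opo'\xrightarrow{\eta_{o,p}\,o'}poo',\qquad\qquad
opp'\xrightarrow{\eta_{o,p}\,p'}pop'\xrightarrow{p\,\eta_{o,p'}}pp'o.
\end{equation}

The objects of $O\lax P$ form the coproduct of the two reduced operads of objects. So for $|S|\ge2$ an object $A$ of arity $S$ is a rooted tree with leaves $S$, in which every vertex has at least two inputs and is labelled by an operation of $O$ or of $P$, and adjacent vertices are of different types. The label of the root vertex is a stem on $S$, which we call the \emph{root} of $A$.

Call a stem \emph{pure} if it is a nontrivial stem of $O$ or of $P$. For pure stems write $x\pass y$ if
\begin{itemize}
\item $x$ belongs to $O$ and $y$ belongs to $P$, or
\item $x$ and $y$ have the same type and $xy\le yx$.
\end{itemize}
Write $A\sqsubseteq B$ if $\mathrm{root}(A|U)\pass\mathrm{root}(B|U)$ for every $U\subset S$ with $|U|\ge2$.

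\begin{theorem}\label{coh}
If $O$ and $P$ are tame, then $O\lax P$ is tame. There is exactly one morphism $A\to B$ if $A\sqsubseteq B$, and none otherwise. If $O$ and $P$ consist of posets, so does $O\lax P$.
\end{theorem}

\begin{example}
Two stems of $\Ass$ commute exactly when no two points are ordered oppositely by them. For $O=P=\Ass$ it is therefore enough to test subsets with two elements, and we recover the coherence theorem of \cite{BFSV} for $\mathcal M_2$. By induction all diagrams commute in $\mathcal M_k$ and in $\Mon^{\lax k}$. The three-step factorization (\ref{can}) below is modelled on the one in \cite{BFSV}.
\end{example}

A \emph{prefix} of $A$ is a pure stem $x$ with $xA=A$. If $a$ is the root of $A$, this means that $x$ has the type of $a$ and $xa=a$. For every nonempty $U$, the stem $x|U$ is then trivial or a prefix of $A|U$.

\begin{lemma}\label{prefix}
Let $O$ and $P$ be tame, and let $x$ and $y$ be prefixes of $A$ and $B$. Then $A\sqsubseteq B$ if and only if $x\pass y$ and $A|U\sqsubseteq B|U$ for all proper subsets $U\subset S$.
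\end{lemma}

\begin{proof}
Let $a=xa$ and $b=yb$ be the roots. There is nothing to prove unless they have the same type. If $A\sqsubseteq B$, then $x(ab)=ab\le ba=y(ba)$, so $xy\le yx$ by tameness.

For the converse, apply the implication just proved on the blocks of $x$. It gives $(ay)|K\le(ya)|K$ for each block $K$, and so
$$ay=xay\le xya\le yxa=ya.$$
In the same way $(ab)|K\le(ba)|K$ on each block of $y$. Hence $ab=ayb\le yab\le yba=ba$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{coh}]
All inductions are on $|S|$, and the roots of $A,B,C$ are written $a,b,c$.

\emph{The relation $\sqsubseteq$ defines a tame operad.} It is reflexive and stable under restriction. Suppose $A\sqsubseteq B\sqsubseteq C$. By induction, transitivity only requires $a\pass c$, which is clear unless all three roots have the same type. In that case the inductive hypothesis and Lemma \ref{prefix}, applied on the blocks of $b$, give $bac\le bca$. Therefore
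$$abc\le bac\le bca\le cba,$$
and tameness gives $ac\le ca$.

The following three statements are proved by induction and Lemma \ref{prefix}. In each, the proper restrictions are instances of the same statement, so it is enough to name suitable prefixes. The cases in which a named stem is trivial are immediate.
\begin{itemize}
\item If $X\sqsubseteq Y$ and $A_i\sqsubseteq B_i$, then $X\circ(A_i)\sqsubseteq Y\circ(B_i)$. Delete the inputs which receive constants, and use the roots of $X$ and $Y$.
\item We have $opA\sqsubseteq poA$ for stems $o$ of $O$ and $p$ of $P$. Use $o$ and $p$.
\item If $X$ is any stem and $XA\sqsubseteq B$, then $XB\sqsubseteq B$. The root $x$ of $X$ is a prefix of both $XA$ and $XB$, and $x\pass b$ by hypothesis. Dually $A\sqsubseteq XB$ implies $A\sqsubseteq XA$.
\end{itemize}
On $O(S)$ and $P(S)$ the relation $\sqsubseteq$ is the given preorder. By Lemma \ref{tame} we have a tame operad, and it receives a map from $O\lax P$ which is the identity on objects.

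If $O$ and $P$ consist of posets and $A\sqsubseteq B\sqsubseteq A$, then $ab=ba$, and by induction $A$ and $B$ have the same proper restrictions. Hence $A=aB=abB=baA=bA=B$.

\emph{Canonical morphisms.} It remains to show that $O\lax P$ has exactly one morphism $A\to B$ when $A\sqsubseteq B$. Assume this in smaller arities. For a pure stem $x$, call a morphism \emph{$x$--inner} if it has the form $x\circ(f_K)_{K\in\pi_x}$. Between two objects with prefix $x$ there is at most one $x$--inner morphism, and it exists when their restrictions to the blocks of $x$ are related by $\sqsubseteq$. For $x\pass y$ let $\gamma_{x,y}:xy\to yx$ be $\eta_{x,y}$ if the types differ, and the morphism of $O$ or $P$ otherwise.

Let $x,y$ be prefixes of $A\sqsubseteq B$, and consider composites of the form
\begin{equation}\label{can}
A\xrightarrow{\ x\text{--inner}\ }xyE\xrightarrow{\ \gamma_{x,y}E\ }yxE\xrightarrow{\ y\text{--inner}\ }B .
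\end{equation}
By (\ref{T}) such a composite exists for $E=A$ and for $E=B$. In any such composite we have $E|M\sqsubseteq B|M$ for each block $M$ of $xy$. These relations give an $x$--inner morphism $xyE\to xyB$ and a $y$--inner morphism $yxE\to yxB$. They commute with $\gamma_{x,y}$ because operadic composition is a functor. By uniqueness of inner morphisms, (\ref{can}) is independent of $E$.

It is also independent of the prefixes. Since $a=xa$, the morphism $\gamma_{a,y}$ is $x\gamma_{a,y}$ followed by $\gamma_{x,y}a$. This is (\ref{mult}) if the types differ, and is automatic otherwise. Every $a$--inner morphism is $x$--inner. So a composite (\ref{can}) for $(a,y,E)$ is also one for $(x,y,aE)$. The argument for $b=yb$ is dual. Write $\can(A,B)$ for the common value.

\emph{Every morphism is canonical.} Inner morphisms, including identities, are canonical, as one sees by taking $y=x$. Every morphism of $O\lax P$ is a composite of morphisms of the following kind. Take a morphism of $O$ or $P$ or an $\eta$, substitute objects into its inputs, and substitute the result into one input of an object $X$. If $X$ has at least two inputs, the morphism obtained is inner. Otherwise it is an identity or has the form $\gamma_{x,y}E$. In every case it is canonical. So it suffices to show that canonical morphisms are closed under composition.

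Let $A\sqsubseteq B\sqsubseteq C$. Write both $\can(A,B)$ and $\can(B,C)$ using roots and $E=B$. The middle part $baB\to B\to bcB$ of their composite is $b$--inner. Since $B\sqsubseteq cB$ and $aB\sqsubseteq B$, it equals the $b$--inner composite
$$baB\longrightarrow bacB\xrightarrow{b\gamma_{a,c}B}bcaB\longrightarrow bcB,$$
whose outer arrows act within the blocks of $ba$ and of $bc$ respectively. Move the first of them past $\gamma_{a,b}$ and the last past $\gamma_{b,c}$. The whole composite becomes an $a$--inner morphism, then the upper path below applied to $B$, then a $c$--inner morphism:
\begin{gather*}
abc\xrightarrow{\gamma_{a,b}c}bac\xrightarrow{b\gamma_{a,c}}bca\xrightarrow{\gamma_{b,c}a}cba,\\
abc\xrightarrow{a\gamma_{b,c}}acb\xrightarrow{\gamma_{a,c}b}cab\xrightarrow{c\gamma_{a,b}}cba.
\end{gather*}
The two paths are equal. If the three roots have the same type, both lie in a preorder. If $a,b$ belong to $O$ and $c$ to $P$, then by (\ref{mult}) the equality is the naturality of $\eta_{-,c}$ along $ab\to ba$. In the remaining case it is the naturality of $\eta_{a,-}$ along $bc\to cb$. The lower path begins with an $a$--inner morphism and ends with a $c$--inner one. So the composite has the form (\ref{can}), and is $\can(A,C)$.
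\end{proof}

\section{Nerves of Lax Tensor Products}

We can now state the main result.

\begin{theorem}\label{main}
For tame operads $O$ and $P$ there is an equivalence in $\Op$, natural in both variables,
$$N(O\lax P)\simeq NO\otimes NP.$$
The same holds for simplicial objects in tame operads, with $\lax$ formed levelwise. In particular $O_\bullet\otimes P_\bullet\simeq N(O_\bullet\lax P_\bullet)$ for all reduced simplicial operads.
\end{theorem}

\begin{example}
Theorems \ref{coh} and \ref{main} give $N\mathcal M_k\simeq E_1^{\otimes k}$. So the equivalence $N\mathcal M_k\simeq E_k$ of \cite{BFSV} and the additivity equivalence $E_1^{\otimes k}\simeq E_k$ of \cite[5.1.2.2]{HA} imply each other. Our proof uses neither.
\end{example}

\begin{example}
Let $\Mag$ be the operad of sets with a unital, not necessarily associative, multiplication. As an $\infty$--operad it is the reduced operad $A_2$ of $H$--spaces. Then $\Ass\lax\Mag$ is an operad of finite posets which models $E_1\otimes A_2$, the operad acting on loop spaces of $H$--spaces. In arity two its nerve is a circle. In arity three the nerve has $42$, $252$, $312$ and $96$ nondegenerate simplices in dimensions $0$ to $3$. Its Euler characteristic is $6$, whereas that of $E_2(3)$ is $0$. In the same way every iterated derived tensor product of reduced operads of finite sets is an explicit operad of finite posets.
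\end{example}

The proof has two parts. We show that $\lax$ preserves weak equivalences, and then we compare the two products on free operads.

\begin{lemma}\label{inv}
Let $O_\bullet\to O'_\bullet$ and $P_\bullet\to P'_\bullet$ be weak equivalences of simplicial objects in tame operads. Then $O_\bullet\lax P_\bullet\to O'_\bullet\lax P'_\bullet$ is a weak equivalence.
\end{lemma}

The maps are not assumed to be weak equivalences in each simplicial degree.

\begin{proof}
First let $O,P$ be tame, put $C=O\lax P$, and let $|S|\ge2$. For stems of $C$ on $S$, write $x\preceq y$ if $xy\le y$. This forces $\pi_y$ to refine $\pi_x$, and it means $x\le y$ when the partitions agree. It is a preorder: if $x\preceq y\preceq z$ then $xyz\le yz\le z$, so $xz\le zx=z$ by tameness.

Let $H$ consist of the triples $(o,p,B)$ in which $B\in C(S)$, and $o\preceq B$ and $p\preceq B$ are stems of $O$ and $P$ which are not both trivial. Order $H$ componentwise by $\preceq$.

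\emph{Step 1. The projection $H\to C(S)$ is a weak equivalence.} Fix $B$. The triples $(o,p,B')$ with $B'\le B$ deform onto the fibre over $B$, by $(o,p,B')\preceq(o,p,B)$. Suppose that the root $b$ of $B$ belongs to $O$. If $o\preceq B$, then $oB\le bB$, so $ob\le bo$. This says that $o\preceq bo$. We also have $b\preceq bo\preceq B$. The map $o\mapsto bo$ is monotone, because $o\preceq o'$ gives $(bo)(bo')=boo'\le bo'$. So the fibre is contracted by
$$(o,p)\preceq(bo,p)\succeq(b,1).$$
If $b$ belongs to $P$, use $(o,p)\preceq(o,bp)\succeq(1,b)$. Now apply Theorem A.

\emph{Step 2. Decomposing $H$.} Let $\Pi$ be the poset of pairs of partitions of $S$ which are not both trivial, finer pairs being larger. There is a monotone map $H\to\Pi$. For $\sigma:[q]\to\Pi$, let $H_\sigma$ be the preorder of its monotone lifts to $H$. Consider the bisimplicial set of monotone maps $[q]\times[m]\to H$ whose projection to $\Pi$ factors through $[q]$. For fixed $q$ it is $\coprod_\sigma NH_\sigma$. For fixed $m$ it is the nerve of the preorder of $m$--chains lying in a single fibre, and this deforms onto the constant chains by passing to the first element. Hence $NH$ is naturally equivalent to the realization of $[q]\mapsto\coprod_\sigma NH_\sigma$.

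\emph{Step 3. Each $H_\sigma$ is equivalent to a product.} Let $\sigma=(\pi_i,\rho_i)_{0\le i\le q}$, and let $\pi_{-1}$ and $\rho_{-1}$ be trivial. Define
$$r:H_\sigma\longrightarrow\prod_{i=0}^q\Big(\prod_{K\in\pi_{i-1}}O(\pi_i|K)\times\prod_{K\in\rho_{i-1}}P(\rho_i|K)\Big)\times\prod_{M\in\pi_q\wedge\rho_q}C(M)$$
by sending $z=(o_i,p_i,B_i)_i$ to the restrictions $o_i|K$, $p_i|K$ and $B_q|M$.

This map has a monotone section $s$. Compose the given operations to obtain stems $o_i$ and $p_i$. Take every $B_i$ to be the object $B$ obtained by substituting the given elements of the $C(M)$ into $p_qo_q$. Then $p_qB=B$ and $o_qB=o_qp_qB\le p_qo_qB=B$, so the result lies in $H_\sigma$.

The element $sr(z)$ has stems $\tilde o_i=o_0\cdots o_i$ and $\tilde p_i=p_0\cdots p_i$, and its objects are all $\tilde p_q\tilde o_qB_q$. By induction $\tilde o_i\le o_{i-1}o_i\le o_i$, and likewise $\tilde p_i\le p_i$. Hence $\tilde p_q\tilde o_qB_q\le B_q$, and
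$$z\preceq(o_i,p_i,B_q)_i\succeq sr(z).$$
So $r$ is a homotopy equivalence.

All three steps are natural in $O$ and $P$, and each block $M$ is a proper subset of $S$. Apply them in every degree of the given simplicial objects. Realization preserves levelwise weak equivalences, and it commutes with finite products, coproducts and other realizations. The lemma follows by induction on $|S|$.
\end{proof}

We turn to free operads. For $R\in\Opu$, let $R^+\in\Op$ be obtained by discarding the constants. If $X$ is a set of generators, each with at least one input, put $G(X)=E_0\otimes F(X)$. For $\mu\in X$ with inputs $I$ and for $U\subset I$, write $\mu_U=\mu|U$.

If all generators have at least two inputs, let $X_1$ be the set of the unary operations $\mu_{\{i\}}$. Define $L(X)$ as the pushout in $\Opu$ of
$$G(X)\longleftarrow G(X_1)\longrightarrow E_0 .$$

\begin{lemma}\label{free}
\begin{enumerate}
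\item[(i)] $G(X)^+$ is the free operad of sets on the $\mu_U$ with $U\ne\emptyset$.
\item[(ii)] The functor $(-)^+:\Opu\to\Op$ preserves colimits.
\item[(iii)] $L(X)^+$ is the free operad of sets on the $\mu_U$ with $|U|\ge2$. The operad $L(X)$ is free on $X$ both as a reduced $\infty$--operad and as a reduced operad of sets.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By (R2), a $G(X)$--space is a pointed space $A$ with a pointed map $A^I\to A$ for each generator. The free one on a set $S$ is the sequential colimit of $A_0=S_+$ and $A_{n+1}=S_+\vee\bigvee_\mu A_n^I$, which is discrete. For finite $S$ it contains $G(X)(S)$ as a summand. So $G(X)$ is discrete, and by (R3) it is the free unital operad of sets on $X$. Its operations are trees of generators and constants modulo $\mu(e,\dots,e)=e$, where $e$ is the constant. In positive arity these are the trees of $\mu_U$'s.

(ii) The functor preserves sifted colimits, and by (i) it preserves finite coproducts of the $G(X)$. Apply (R4).

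(iii) The first statement follows from (i) and (ii). For reduced $R$, the spaces of maps $G(X_1)\to R$ and $E_0\to R$ are contractible. This gives the second.
\end{proof}

Let $X$ and $Y$ consist of generators with at least two inputs. Let $\mu\in X$ and $\nu\in Y$ have inputs $I$ and $J$. A nonempty subset $W\subset I\times J$ with projections $U$ and $V$ carries two stems. These are $\mu_U$, with the rows as blocks, and $\nu_V$, with the columns as blocks. Let $Z$ be the topological operad freely generated by
\begin{itemize}
\item the points $\mu_U$ and $\nu_V$ with $|U|,|V|\ge2$, and
\item for each $\mu,\nu$ and each $W$ contained in no single row or column, a path $h_W$ of arity $W$ from $\mu_U\nu_V$ to $\nu_V\mu_U$.
\end{itemize}

\begin{lemma}\label{cells}
Sending $h_W$ to the restriction $h(\mu,\nu)|W$ of the interchange path gives an equivalence $Z\to(L(X)\otimes L(Y))^+$.
\end{lemma}

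\begin{proof}
In a symmetric monoidal $\infty$--category, an $F(Y)$--algebra is an object $A$ with maps $\nu:A^{\otimes J}\to A$. A morphism of such algebras is a map $f$ with homotopies $f\nu\simeq\nu f^{\otimes J}$. So an $F(X)$--algebra in $F(Y)$--algebras is an object with operations $\mu$ and $\nu$ and one interchange path for each pair. Every operad is the endomorphism operad of an object of its symmetric monoidal envelope. It follows that $F(X)\otimes F(Y)$ is the pushout of
$$F(X\sqcup Y)\longleftarrow F(D\sqcup D)\longrightarrow F(D),$$
where $D$ has one generator of arity $I\times J$ for each pair $(\mu,\nu)$, and the left map picks out the ends of $h(\mu,\nu)$.

Apply $E_0\otimes-$ and then $(-)^+$. By (R3) and Lemma \ref{free}, the operad $(G(X)\otimes G(Y))^+$ is freely generated by the points $\mu_U,\nu_V$ and the paths $h_W=h(\mu,\nu)|W$, for all nonempty $U,V,W$. This description is also valid for unary generators.

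In a unital operad, $h(o|U,p)$ is homotopic to $h(o,p)|(U\times J)$. Indeed, the square for $o|U$ is pasted from the square for $o$ and the square for the insertion of constants. The latter consists of degenerate squares and of paths in the contractible space of constants. The same holds in the second variable. Hence
$$(G(X_1)\otimes G(Y))^+\to(G(X)\otimes G(Y))^+$$
is homotopic to the inclusion of the cells $\mu_{\{i\}}$, the cells $\nu_V$, and the $h_W$ with $W$ in a single row. Push out along the map to $(E_0\otimes G(Y))^+=G(Y)^+$. By (R2) and Lemma \ref{free}(ii), the operad $(L(X)\otimes G(Y))^+$ is freely generated by the $\nu_V$, the $\mu_U$ with $|U|\ge2$, and the $h_W$ with $W$ in no single row.

The same description applies with $Y_1$ in place of $Y$. So $(L(X)\otimes G(Y_1))^+\to(L(X)\otimes G(Y))^+$ is homotopic to the inclusion of the $\mu_U$, the $\nu_{\{j\}}$, and those remaining $h_W$ with $W$ in a single column. Pushing out along the map to $L(X)^+$ leaves exactly the generators of $Z$.
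\end{proof}

\begin{lemma}\label{freelax}
Let $C=L(X)\lax L(Y)$. Sending $h_W$ to the edge $\mu_U\nu_V\le\nu_V\mu_U$ gives a weak equivalence $Z\to|NC|^+$.
\end{lemma}

\begin{proof}
We first record a fact about a poset $Q$ with a down-closed subset $Q_0$ and complement $Q_1$. Let $R\subset Q_0\times Q_1$ consist of the pairs with $A\le B$. Then the natural map from the double mapping cylinder of $|NQ_0|\leftarrow|NR|\to|NQ_1|$ to $|NQ|$ is a weak equivalence. To see this we may assume that $Q$ is finite and nonempty. If $Q$ has a greatest element, both sides are contractible: either $Q_1$ is empty, or $Q_1$ is contractible and $R\to Q_0$ has an adjoint. Otherwise $Q$ is the union of two proper down-closed subsets, and we conclude by induction and gluing.

Now let $|S|\ge2$. Call a stem on $S$ an \emph{atom} if its operation is one of the generators $\mu_U$ or $\nu_V$, with its inputs identified with the blocks. Sorting the trees of $Z(S)$ by the generator at the root exhibits $Z(S)$ as the double mapping cylinder of
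\begin{equation}\label{cyl}
\coprod_o\prod_{K\in\pi_o}Z(K)\longleftarrow\coprod_{o,p}\prod_{M\in\pi_o\wedge\pi_p}Z(M)\longrightarrow\coprod_p\prod_{K\in\pi_p}Z(K),
\end{equation}
where $o$ and $p$ run over the atoms of $L(X)$ and $L(Y)$.

Each element of $C(S)$ has exactly one prefix which is an atom. The elements with prefix $x$ form a subposet $C_x\cong\prod_{K\in\pi_x}C(K)$. Suppose that $A\le B$ have atomic prefixes $x,y$ of the same type. Then $xy=yx$ by Lemma \ref{prefix}, so $x=y$ by freeness. Thus we may apply the fact above to $C(S)$, with $Q_0=\coprod_oC_o$ and $Q_1=\coprod_pC_p$. Correspondingly $R=\coprod_{o,p}R_{o,p}$.

For $(A,B)\in R_{o,p}$ we have $A\le oB\le B$ by (\ref{T}), and so
$$(A,B)\le(oB,B)\ge(opB,poB).$$
This deforms $R_{o,p}$ onto the copy of $\prod_MC(M)$ formed by the pairs $(opE,poE)$. By induction on $|S|$, the diagram (\ref{cyl}) maps to $|NQ_0|\leftarrow|NR|\to|NQ_1|$ by weak equivalences. The resulting map $Z(S)\to|NC(S)|$ is the given one.
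\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{The comparison map.} Let $O$ and $P$ be reduced operads of sets, and put $C=O\lax P$. A morphism in the category of operators $O^\otimes$ is a map $f$ of finite pointed sets with an operation $o_j\in O(f^{-1}j)$ for each $j$ other than the base point. The category of operators of $C$ is enriched in posets. Put
$$\Phi\big((f,(o_j)),(g,(p_l))\big)=\big(f\wedge g,\ (o_j\circ(p_l,\dots,p_l))_{j,l}\big).$$
Then $\Phi$ preserves identities, and $\Phi(\beta\alpha)\le\Phi(\beta)\Phi(\alpha)$. In each component the inequality has the form $o'op'p\le o'p'op$.

Given an $n$--simplex $(\alpha_{ij})$ of the nerve of $O^\otimes\times P^\otimes$, send a subset $\{i_0<\dots<i_k\}\subset[n]$ to $\Phi(\alpha_{i_{k-1}i_k})\cdots\Phi(\alpha_{i_0i_1})$. This is monotone on subsets with given endpoints and takes concatenation to composition. So it is an $n$--simplex of the homotopy coherent nerve. We obtain a bifunctor into the operadic nerve of $\mathrm{Sing}|NC|$, strictly natural in $O$ and $P$, and hence a natural map
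$$\theta:O\otimes P\to N(O\lax P).$$
By construction $\theta$ takes $h(o,p)$ to the edge $\eta_{o,p}$.

\emph{Free operads.} If $O=L(X)$ and $P=L(Y)$, then $\theta^+$ is an equivalence by Lemmas \ref{cells} and \ref{freelax}. Both sides are unital, so $\theta$ is an equivalence.

\emph{Simplicial operads.} A reduced simplicial operad $O_\bullet$ is the colimit in $\Op$ of the operads of sets $O_m$. Since $\Delta^{op}$ is sifted, (R2) gives $O_\bullet\otimes P_\bullet\simeq\mathrm{colim}_m\,O_m\otimes P_m$. So $\theta$ extends to a natural map
$$O_\bullet\otimes P_\bullet\to N(O_\bullet\lax P_\bullet),$$
which is an equivalence when both operads are free in each degree. The source preserves weak equivalences, and by Lemma \ref{inv} so does the target. Every reduced simplicial operad receives a weak equivalence from one which is free in each degree, namely the diagonal of its cotriple resolution for $L$. So $\theta$ is always an equivalence.

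\emph{Tame operads.} For tame $O$, let $O^{[q]}$ be the operad of monotone maps $[q]\to O(S)$, with the pointwise order. It is tame. Regard $N_qO$ as an operad of sets. There are natural maps of simplicial objects in tame operads
$$O\longrightarrow O^{[\bullet]}\longleftarrow N_\bullet O.$$
On nerves they are the inclusions of $q=0$ and of $m=0$ into the bisimplicial set of monotone maps $[q]\times[m]\to O(S)$. Both are weak equivalences, since chains deform onto constant chains. Lemma \ref{inv} and the previous paragraph give
$$N(O\lax P)\simeq N(O^{[\bullet]}\lax P^{[\bullet]})\simeq N(N_\bullet O\lax N_\bullet P)\simeq NO\otimes NP.$$
The statement for simplicial objects follows by taking realizations.
\end{proof}

\section{Tame Models for Reduced $\infty$--Operads}

Next we show that tameness places no restriction on the homotopy type.

\begin{theorem}\label{models}
Every reduced $\infty$--operad is equivalent to the nerve of a tame operad of posets. The nerve induces an equivalence of $\infty$--categories
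$$\{\text{tame operads}\}[\text{weak equivalences}^{-1}]\ \simeq\ \{\text{reduced $\infty$--operads}\},$$
which carries $\lax$ to $\otimes$. The same holds with tame operads of posets on the left.
\end{theorem}

The construction is a poset version of the $W$--construction of \cite{BV}, combined with Segal's device of indexing simplices by finite sets of natural numbers \cite{Se}. A related use of trees inside $\mathbf{Cat}$ appears in \cite{FSV}.

\begin{proof}
Reduced $\infty$--operads are closed under colimits in $\Opu$. Indeed, the functor taking an operad to its monoid of unary operations preserves colimits, by (R4) and Lemma \ref{free}(i). So by (R4) and Lemma \ref{free}(iii), they are obtained from reduced simplicial operads by inverting weak equivalences.

It now suffices to construct a functor $\mathsf W$ from reduced simplicial operads to tame operads of posets, with a natural weak equivalence $\lambda:N\mathsf WQ\to Q$. For $Q=NP$, the map $\lambda$ is then the nerve of a natural weak equivalence $\mathsf WNP\to P$, because $N$ is fully faithful. So $\mathsf W$ and $N$ become inverse equivalences, and the statement about $\lax$ is Theorem \ref{main}.

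\emph{Simplicial sets.} For a simplicial set $K$, let $\widetilde K$ be the poset of pairs $(i,k)$, where $i\subset\mathbb N$ is finite and nonempty and $k$ is a simplex $\Delta^i\to K$. It is ordered by passage to faces. The \emph{last vertex map} $N\widetilde K\to K$ sends a chain $(i_0,k_0)\le\dots\le(i_n,k_n)$ to the pullback of $k_n$ along $t\mapsto\max i_t$.

This map is a weak equivalence. Both sides preserve colimits and monomorphisms, so it is enough to take $K=\Delta^n$. Then $\widetilde K$ is the face poset of the simplicial complex whose simplices are the graphs of monotone maps $i\to[n]$. Every finite subcomplex lies in a cone with apex $(m,n)$ for large $m$, so the complex is contractible.

\emph{The operad.} Let $\mathsf WQ(S)$ be a point for $|S|\le1$. For $|S|\ge2$, an element consists of
\begin{itemize}
\item a rooted tree $T$ with leaves $S$, in which every vertex has at least two inputs;
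\item a set $\Gamma$ of internal edges, called \emph{cut}, which divide $T$ into connected \emph{pieces};
\item a finite nonempty set $i_c\subset\mathbb N$ for each piece $c$;
\item a simplex $\Delta^{i_c}\to Q(v)$ for each vertex $v$ of $c$, where $Q(v)$ is the value of $Q$ on the inputs of $v$.
\end{itemize}
Put $A\le B$ if $A$ is obtained from $B$ by contracting some uncut edges and composing the labels, cutting some other edges, and then shrinking the sets $i_c$ and passing to faces. This is a partial order.

Composition is grafting, and the new internal edges are cut. To restrict to $U\subset S$, delete the branches with no leaf in $U$, restrict the labels, and erase the vertices left with one input. An internal edge formed by merging several edges is cut if one of them was. The surviving vertices of a piece again form a piece, which keeps its set $i_c$. Restriction commutes with grafting, and it takes each contraction, cut or shrinking to a move of the same kind or to an equality. So $\mathsf WQ$ is a reduced operad of posets.

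\emph{Tameness.} Identify an edge with the set of leaves above it, and let $x$ be a nontrivial stem. The blocks of $x$ with more than one element are cut edges of $xA$. If $xA\le B$, they are also edges of $B$. Cutting them in $B$ gives an element $x'B$, with $\pi_{x'}=\pi_x$ and $xA\le x'B\le B$. By (S4) we have $x\le x'$, so $xB\le B$. If instead $A\le xB$, these blocks are cut edges of $A$. So $A=x'A$ with $x'\le x$, and $A\le xA$. Lemma \ref{tame} applies.

\emph{The map $\lambda$.} Take a chain $A_0\le\dots\le A_n$. A vertex $v$ of $A_n$ determines a piece of each $A_t$, and hence sets $i_0(v)\subset\dots\subset i_n(v)$. Pull back the label of $v$ along $t\mapsto\max i_t(v)$ to obtain an $n$--simplex of $Q(v)$. Compose these simplices along the tree of $A_n$. This rule commutes with the simplicial operators, with grafting and with restriction, so it defines a map of operads $\lambda$.

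Let $\mathcal T$ be the poset of trees with leaves $S$, ordered by inclusion of their sets of edges. Let $\mathcal S$ be the poset of pairs $(T,\Gamma)$, with $(T',\Gamma')\le(T,\Gamma)$ if $T'\subset T$ and $\Gamma\subset\Gamma'$. The projection $\mathsf WQ(S)\to\mathcal S$ is a split Grothendieck fibration, in which one pulls back by contracting and cutting without shrinking. Its fibre over $(T,\Gamma)$ is $\prod_c\widetilde{K_c}$, where $K_c=\prod_{v\in c}Q(v)$. Thomason's theorem and the last vertex maps give
$$N\mathsf WQ(S)\simeq\mathop{\mathrm{hocolim}}_{(T,\Gamma)\in\mathcal S^{op}}\ \prod_{v\in T}Q(v).$$
The diagram factors through $\mathcal S^{op}\to\mathcal T^{op}$. This functor is homotopy cofinal, because the pairs $(T',\Gamma')$ with $T'\subset T$ have the greatest element $(T,\emptyset)$. The tree with one vertex is terminal in $\mathcal T^{op}$. So the inclusion of the fibre $\widetilde{Q(S)}$ over that tree into $\mathsf WQ(S)$ is a weak equivalence. On this fibre $\lambda$ is the last vertex map. Hence $\lambda$ is a weak equivalence.
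\end{proof}

\section{Categories Enriched over a Lax Tensor Product}

Let $P$ be tame and let $\V$ be an algebra over $\Mon\lax P$. Let $\V$--Cat be the $2$--category of small categories enriched over the underlying monoidal category of $\V$. Let $B\V$ be the bar construction on $N\V$ for the same monoidal structure. We say that $\V$--Cat is \emph{$P$--monoidal} if $P$ acts by $2$--functors and $2$--natural transformations, with the axioms of an algebra holding up to the canonical bijections between iterated products of sets of objects.

\begin{theorem}\label{deloop}
Let $\mathcal P$ be any reduced $\infty$--operad, and let $P$ be a tame operad with $NP\simeq\mathcal P$.
\begin{enumerate}
\item[(i)] For every algebra $\V$ over $\Mon\lax P$, the $2$--category $\V$--Cat is $P$--monoidal.
\item[(ii)] We have $N(\Mon\lax P)\simeq E_1\otimes\mathcal P$, and $\Omega$ is an equivalence from connected $\mathcal P$--spaces to grouplike $N(\Mon\lax P)$--spaces. The space $B\V$ is a $\mathcal P$--space, and the group completion $N\V\to\Omega B\V$ is a map of $N(\Mon\lax P)$--spaces.
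\item[(iii)] One can choose $P$ so that the symmetric groups act freely. Then every connected $\mathcal P$--space is equivalent to $B\V$ for some $\V$.
\end{enumerate}
\end{theorem}

\begin{example}
For $P=\Mon^{\lax(k-1)}$, part (i) is Forcey's theorem \cite{Fo}, and our proof of (i) is his construction. For $P=\Mag$, part (i) gives $\V$--Cat a unital multiplication which need not be associative, and the spaces $B\V$ are exactly the connected $H$--spaces.
\end{example}

\begin{proof}[Proof of Theorem \ref{deloop}]
(i) Each $p\in P(S)$ acts as a strictly unital lax monoidal functor $\V^S\to\V$, with structure map $\eta$. A family $(\mathcal A_s)$ of $\V$--categories gives a $\V^S$--category with objects $\prod_s|\mathcal A_s|$. Change of base along $p$ makes it a $\V$--category $p(\mathcal A_s)$, with hom--objects $p(\mathcal A_s(a_s,b_s))_{s\in S}$. This is $2$--functorial.

By Definition \ref{laxdef}(a), a morphism $p\to p'$ acts as a monoidal natural transformation. It therefore induces $2$--natural $\V$--functors $p(\mathcal A_s)\to p'(\mathcal A_s)$ which are the identity on objects. By (a), (b) and (d), permutations, the identity and composites in $P$ act as the corresponding lax monoidal functors. Change of base respects these, which gives the axioms.

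(ii) The first statement is Theorem \ref{main}, since $N\Mon\simeq E_1$. By (R2), an $N(\Mon\lax P)$--space is thus a $\mathcal P$--algebra in $E_1$--spaces. The adjoint functors $B$ and $\Omega$ between $E_1$--spaces and pointed connected spaces preserve finite products, and they restrict to an equivalence on grouplike $E_1$--spaces. So the same holds for $\mathcal P$--algebras in them. By (R3), $\mathcal P$--algebras in pointed spaces are just $\mathcal P$--spaces.

(iii) Take $P=\mathsf W(Q\times\mathcal E)$, where $Q$ is a reduced simplicial model of $\mathcal P$ and $\mathcal E$ is the Barratt--Eccles operad. The symmetric groups act freely on $P$, because $NP$ maps to $\mathcal E$. Whenever they act freely on $P$ they act freely on $\Mon\lax P$: a permutation fixing a labelled tree fixes each block of its root, and one continues by induction.

For an operad of categories with free symmetric group actions, every homotopy coherent algebra in spaces over its nerve is equivalent to a strict one \cite{PS}. Every strict one is weakly equivalent to the classifying space of an algebra in $\mathbf{Cat}$ \cite{FSV}. Apply this to $\Omega X$ for a connected $\mathcal P$--space $X$. We obtain $\V$ with $N\V\simeq\Omega X$, and $B\V\simeq X$ by (ii).
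\end{proof}

Thus enrichment and topological delooping remove the same factor $E_1$ from the operad, whatever the remaining factor is. The space which deloops $N\V$ is $B\V$. It is not the nerve of $\V$--Cat, which is contractible because the empty $\V$--category is initial.

For $\infty$--categories with invertible interchange, the analogue of (i) is due to Gepner and Haugseng \cite{GH}; see also Lawson \cite{La}. On ordinary categories that form of the theorem does not distinguish $E_k$ from $E_\infty$ once $k\ge3$. Theorems \ref{main} and \ref{models} show that with lax interchange, ordinary categories retain the whole homotopy type of every reduced operad and of every tensor product of such operads.

\end{document}
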